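\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cla}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The Riesz transform and Wolff potentials]
{The Riesz transform and Wolff potentials:\\ a short proof of the Jaye--Nazarov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the $s$-Riesz transform in $\R^d$, the singular integral operator with kernel $K(x)=x/|x|^{s+1}$, in the range $s\in(d-1,d)$. Jaye and Nazarov \cite{JN2} proved that its boundedness in $L^2(\mu)$ controls a Wolff potential of $\mu$ of power type. We give a short direct proof of their theorem, which examines one function on the upper half-space at a point where it attains its maximum. Beyond elementary analysis, the proof uses only the classical interior estimates for elliptic equations.

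\subsection{Wolff potentials} For $p\in(0,\infty)$, put
$$\W_p(\mu)(x)=\int_0^\infty\Bigl(\frac{\mu(B(x,r))}{r^s}\Bigr)^p\,\frac{dr}{r}.$$
When $s\in(0,1)$, Mateu, Prat and Verdera \cite{MPV} used a symmetrization of the kernel to characterize the boundedness of the Riesz transform in terms of $\W_2$. That method is not available for $s>1$.

For every non-integer $s$, Vihtil\"a \cite{Vih} showed that boundedness is incompatible with positive lower density. For $s\in(d-1,d)$, Eiderman, Nazarov and Volberg \cite{ENV} used a maximum principle to exclude supports of finite $s$-dimensional Hausdorff measure. Jaye, Nazarov and Volberg \cite{JNV} quantified this with a potential of exponential type, and Reguera and Tolsa \cite{RT} estimated $\W_2$ for uniformly disconnected supports. The first estimate of power type for general measures in this range is the main theorem of \cite{JN2}. In its statement, $\|R\|_\mu$ is the norm of the Riesz transform in $L^2(\mu)$.

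\begin{thm}[Jaye--Nazarov]\label{main}
Let $s\in(d-1,d)$. There are $p,C\in(0,\infty)$, depending only on $d$ and $s$, such that every non-atomic measure $\mu$ with $\|R\|_\mu<\infty$ satisfies
$$\int_Q\W_p(\chi_Q\mu)\,d\mu\le C\|R\|_\mu^p\,\mu(Q)\quad\text{for all cubes }Q\subset\R^d.$$
\end{thm}

Jaye, Nazarov, Reguera and Tolsa \cite{JNRT} later obtained the sharp exponent $p=2$, by a much longer argument that takes the main technical result of \cite{JN2} as an input. Our exponent, like the one in \cite{JN2}, is large. We do not treat the conditional results of \cite{JN2} for general kernels.

\subsection{The method} The proof in \cite{JN2} selects a family of regular cubes, passes to two successive weak limits to produce a reflectionless measure, and to a third to make that measure extremal. The extremal measure is excluded by means of the fractional Laplacian. These last steps rest on the regularity theory of reflectionless measures from \cite{JN1}, notably the Collapse Lemma.

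Here the measure stays fixed. To each point $X=(x,y)$ of the upper half-space we attach a smooth truncation $u(X)$ of the Riesz transform of $\mu$, a weighted $\mu$-average $v(X)$ of the untruncated transform, and a smoothed density $\theta(X)$. We then maximize
$$|u-\mathrm{const}|\cdot\theta^{\eps}\cdot(\text{a slowly decaying cutoff}).$$
At the maximum, Harnack's inequality shows that the density is small. The second derivative test shows that there is nevertheless enough mass nearby. Together these facts force $v$ to be close to $u$ at that point, so $v$ cannot stay close to the constant. A Littlewood--Paley inequality for $v$ finishes the proof.

Several of the ideas are borrowed. The plan of playing a local lower bound for oscillation against orthogonality comes from \cite{JN2}, as does the idea of looking at a point where the potential is largest. Our cutoff does the job of the regular cubes of that paper, and Proposition \ref{cotlar} and formula \eqref{wiener} are counterparts of the Cotlar and Wiener lemmas of \cite{JN1}. The function $u$ is the Caffarelli--Silvestre extension \cite{CS} of the Riesz transform. Maximizing a gradient times a cutoff is Bernstein's technique; see \cite{CY}. What we add is the factor $\theta^\eps$ and the computation in Claim \ref{mass}. They allow us to dispense with reflectionless measures and their regularity theory.

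\section{Preliminaries}

\subsection{General notation}
\begin{itemize}
\item We fix $d\ge1$ and $s\in(d-1,d)$, and set $b=d-s\in(0,1)$. Constants $C$ depend only on $d$ and $s$, unless further parameters are shown.
\item Measures are non-negative, Borel and locally finite.
\item Points of $\HH=\R^d\times(0,\infty)$ are written $X=(x,y)$, and $\R^d$ is identified with the boundary of $\HH$. The operators $\nabla$ and $\Delta$ act in all $d+1$ variables unless they carry the subscript $x$. Matrices have the Hilbert--Schmidt norm.
\item The hyperbolic metric $|dX|/y$ has volume element $dV=y^{-d-1}dx\,dy$ and distance $\rho$, where
\begin{equation}\label{cosh}
\cosh\rho(X,X')=\frac{|x-x'|^2+y^2+y'^2}{2yy'}.
\end{equation}
Its balls $\BB(X,N)$ are relatively compact in $\HH$ and have volume at most $Ce^{dN}$. A function with $y|\nabla f|\le A$ is $A$-Lipschitz for $\rho$.
\end{itemize}

\subsection{The Riesz transform}\label{setup} Let $K_\delta(x)=x/\max(|x|,\delta)^{s+1}$. Set
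$$R_{\mu,\delta}f(x)=\int K_\delta(x-z)f(z)\,d\mu(z),\qquad \|R\|_\mu=\sup_{\delta>0}\|R_{\mu,\delta}\|_{L^2(\mu)\to L^2(\mu)}.$$
Nothing below changes if one uses the truncations $K\chi_{\{|x|>\delta\}}$ instead.

A non-atomic measure satisfies $\mu(B(x,r))\le2^{s+1}\|R\|_\mu r^s$; the standard proof is recalled in Appendix \ref{growthapp}. In Theorem \ref{main} we may suppose that $\mu(Q)>0$, divide $\mu$ by $2^{s+1}\|R\|_\mu$, and restrict it to $Q$. So from now on \emph{$\mu$ is non-zero and compactly supported, $\|R\|_\mu\le1$, and}
\begin{equation}\label{growth}
\mu(B(x,r))\le r^s\quad\text{for all }x\in\R^d,\ r>0.
\end{equation}
Our task is to prove that $\int\W_p(\mu)\,d\mu\le C\mu(\R^d)$.

Let $g$ be a weak limit in $L^2(\mu)$ of $R_{\mu,\delta}1$ along a sequence $\delta\to0$. Then $\|g\|_{L^2(\mu)}^2\le\mu(\R^d)$, and for every Lipschitz function $\varphi$,
\begin{equation}\label{pairing}
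\int\varphi g\,d\mu=\frac12\iint K(z-z')[\varphi(z)-\varphi(z')]\,d\mu(z)\,d\mu(z').
\end{equation}
Indeed, the corresponding identity for $K_\delta$ holds by antisymmetry, and $|z-z'|^{1-s}$ is integrable with respect to $\mu\times\mu$ by \eqref{growth}.

\subsection{Interior estimates} Let $L_a=\Delta+\frac ay\partial_y=y^{-a}\dv(y^a\nabla)$. We only use $a=-b$ and $a=4-b$. If $L_af=0$ in $\HH$, then
\begin{equation}\label{interior}
\sup_{\BB(X,1/2)}\bigl(|f|+y|\nabla f|\bigr)\le C\Bigl(\int_{\BB(X,1)}|f|^2\,dV\Bigr)^{1/2}.
\end{equation}
If also $f\ge0$ in $\BB(X,N+1)$, then Harnack's inequality states that
\begin{equation}\label{harnack}
\sup_{\BB(X,N)}f\le C(N)f(X).
\end{equation}
For $X=(0,1)$ these are classical facts about elliptic equations with smooth coefficients \cite[Chapters 6 and 8]{GT}. Horizontal translations and dilations preserve both the equation and the metric, so the constants do not depend on $X$.

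\subsection{Functions on the half-space} Put $\KK(X,z)=(x-z)/|X-z|^{s+1}$, which equals $K(x-z)$ when $y=0$. For $X\in\HH$ and $k\in[1,3]$, define
\begin{gather*}
u(X)=\int\KK(X,z)\,d\mu(z),\qquad \theta_k(X)=\int\frac{y^k}{|X-z|^{s+k}}\,d\mu(z),\\
v(X)=\frac1{\theta_3(X)}\int\frac{y^3}{|X-z|^{s+3}}\,g(z)\,d\mu(z).
\end{gather*}
We write $\theta=\theta_1$. These functions are smooth, and
\begin{equation}\label{balls}
0<\theta_3\le\theta,\qquad\mu(B(x,2y))\le Cy^s\theta_3(x,y).
\end{equation}
The ratio $\theta_3/\theta$ is small when most of $\theta(X)$ comes from mass at distances much greater than $y$. By H\"older's inequality,
\begin{equation}\label{holder}
\theta_{3-\tau}\le\theta_3\,(\theta/\theta_3)^{\tau/2}\quad\text{for }\tau\in[0,2].
\end{equation}
Splitting the integral for $\theta$ at $|X-z|=Ay$ and using \eqref{growth}, we get $\theta\le A^2\theta_3+C/A$ for all $A>0$. The choice $A=\theta_3^{-1/3}$ gives
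\begin{equation}\label{bounded}
\theta^3\le C\theta_3,\quad\text{and hence}\quad\theta\le C.
\end{equation}
Differentiation under the integral sign shows that
\begin{equation}\label{lip}
y|\nabla u|\le C\theta\le C,\qquad y|\nabla\log\theta_k|\le C.
\end{equation}
The next lemma records the finer calculations. It involves the operator
$$\PP=y^2\Delta_x+(1-b)\,y\,\partial_y.$$

\begin{lem}\label{calc} We have $L_{-b}u=0$, and
\begin{gather}
y\dv_xu=(s+1)\theta_3-(1-b)\theta,\label{div}\\
\theta(x,y)=\int_y^\infty\Bigl(\frac yt\Bigr)^b\dv_xu(x,t)\,dt,\label{wiener}\\
|\PP u|\le C\theta_3,\qquad\PP\log\theta\ge1-b-C\theta_3/\theta.\label{Pest}
\end{gather}
\end{lem}

\begin{proof} With $\ell=|X-z|$, one computes
\begin{equation}\label{powers}
\begin{split}
L_a\ell^{-m}&=m(m+1-d-a)\,\ell^{-m-2},\\
(y^2\partial_y^2-y\partial_y)\ell^{-m}&=m(m+2)\,y^4\ell^{-m-4}.
\end{split}
\end{equation}
Since $\KK=(1-s)^{-1}\nabla_x\ell^{1-s}$, the first formula gives $L_{-b}u=0$. Differentiating the kernels and using $|x-z|^2=\ell^2-y^2$, we obtain \eqref{div} and
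$$y\,\partial_y\theta=\theta-(s+1)\theta_3.$$
Therefore $\partial_y(y^{-b}\theta)=-y^{-b}\dv_xu$. As $\theta$ is bounded, \eqref{wiener} follows.

Next, $\PP=y^2L_{-b}-(y^2\partial_y^2-y\partial_y)$, so the second formula in \eqref{powers} gives $|\PP u|\le C\int y^4\ell^{-s-4}d\mu\le C\theta_3$. Finally,
$$\PP\log\theta=\frac{y^2\Delta_x\theta}{\theta}-\frac{y^2|\nabla_x\theta|^2}{\theta^2}+(1-b)\Bigl(1-(s+1)\frac{\theta_3}{\theta}\Bigr).$$
Here $y^2|\Delta_x\theta|\le C\theta_3$, and $y^2|\nabla_x\theta|^2\le C\theta_2^2\le C\theta\theta_3$ by \eqref{holder}.
\end{proof}

\section{Main results}

The theorem follows from three propositions. The first is the heart of the matter: it bounds the density at a point by an oscillation of $v$.

\begin{prop}\label{pointwise}
There is $\eps=\eps(d,s)>0$ with the following property. For every $X_0\in\HH$ there is $X_*\in\HH$ such that
$$\theta(X_0)^2\le Ce^{-\eps^2\rho(X_0,X_*)}\,|v(X_*)-v(X_0)|.$$
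\end{prop}

The second compares $u$ with $v$. It is used in the proof of the first.

\begin{prop}\label{cotlar}
Let $X\in\HH$, $\Lambda>0$ and $\tau\in[0,\frac12]$. Suppose that $\theta(Y)\le\Lambda e^{\tau\rho(X,Y)}$ for all $Y\in\HH$. Then, at the point $X$, for every $\lambda\in(0,\frac12]$,
$$|u-v|\le C\lambda^{-s}\Bigl(\frac{\theta^3}{\theta_3}\Bigr)^{1/2}+C\Lambda\lambda^{1/2}\Bigl(\frac{\theta}{\theta_3}\Bigr)^{\tau/2}.$$
\end{prop}

In particular, taking $\tau=0$ and $\lambda=\frac12$, we see from \eqref{bounded} that
\begin{equation}\label{uv}
|u-v|\le C\quad\text{in }\HH.
\end{equation}
The third is a Littlewood--Paley inequality, proved in Appendix \ref{LPapp}.

\begin{prop}\label{LP}
Let $d\sigma=y^s\theta_3\,dV$. Then
\begin{equation}\label{square}
\int_\HH|y\nabla v|^2\,d\sigma\le C\|g\|^2_{L^2(\mu)}.
\end{equation}
Moreover, whenever $\rho(X,Y)<\frac12$,
\begin{equation}\label{osc}
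|v(X)-v(Y)|^2\le C\int_{\BB(X,1)}|y\nabla v|^2\,dV.
\end{equation}
\end{prop}

\section{The proof of Theorem \ref{main}}

We first deduce the theorem from the propositions. Fix $X_0$, take $X_*$ from Proposition \ref{pointwise}, and write $N=\rho(X_0,X_*)$ and $\Omega=|v(X_*)-v(X_0)|$. Then
$$\Omega\le C(1+N)\quad\text{and}\quad\Omega^2\le C(1+N)^2\int_{\BB(X_0,N+1)}|y\nabla v|^2\,dV.$$
The first bound comes from \eqref{lip} and \eqref{uv}. For the second, cut the geodesic from $X_0$ to $X_*$ into at most $C(1+N)$ arcs of length less than $\frac12$, and apply \eqref{osc} to each. Hence, for $p\ge4$,
\begin{align*}
\theta(X_0)^p&\le C(p)\,e^{-p\eps^2N/2}(1+N)^{p/2}\int_{\BB(X_0,N+1)}|y\nabla v|^2\,dV\\
&\le C(p)\int_\HH e^{-p\eps^2\rho(X_0,X)/4}\,|y\nabla v(X)|^2\,dV(X).
\end{align*}
By \eqref{lip}, there is $C_1$ such that $y_0^s\theta_3(X_0)\le e^{C_1\rho(X_0,X)}y^s\theta_3(X)$. Fix $p\ge4$ with $p\eps^2/4\ge C_1+d+1$, and integrate with respect to $d\sigma(X_0)$. Since $\int e^{-(d+1)\rho(X_0,X)}dV(X_0)\le C$, the inequality \eqref{square} yields
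$$\int_\HH\theta^p\,d\sigma\le C\int_\HH|y\nabla v|^2\,d\sigma\le C\mu(\R^d).$$
By \eqref{balls}, $\mu(B(z,y))/y^s\le C\theta(x,y)$ for all $x\in B(z,y)$. Averaging over these $x$ and changing the order of integration, we conclude that
$$\int\W_p(\mu)\,d\mu\le C\int_\HH\theta(x,y)^p\,\mu(B(x,y))\,dV\le C\int_\HH\theta^p\,d\sigma\le C\mu(\R^d).$$
This is the estimate required in Section \ref{setup}.\qed

\section{The proof of Proposition \ref{cotlar}}

Replacing $\mu$ by $y^{-s}\mu(x+y\,\cdot\,)$ and $g$ by $g(x+y\,\cdot\,)$, we may assume that $X=(0,1)$. Let $\varphi(z)=|X-z|^{-s-3}$. By \eqref{pairing}, at the point $X$ we have $2\theta_3(v-u)=\iint H\,d\mu\,d\mu$, where
$$H(z,z')=\varphi(z)\bigl[\KK(z,z')-\KK(X,z')\bigr]+\varphi(z')\bigl[\KK(z',z)-\KK(X,z)\bigr].$$
Write $\ell=|X-z|$ and $\ell'=|X-z'|$. Since $H$ is symmetric, it suffices to consider $\ell\le\ell'$. We claim that then
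\begin{equation}\label{Hest}
|H(z,z')|\le\frac{C\lambda^{-s}}{\ell^{s+2}(\ell')^{s+1}}+\frac{C\,\chi_{\{|z-z'|<\lambda\ell'\}}}{|z-z'|^{s-1}(\ell')^{s+4}}.
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose that $\ell'\ge2\ell$. The segment from $z$ to $X$ has length $\ell$ and lies at distance at least $\ell'/2$ from $z'$. So the first bracket is at most $C\ell(\ell')^{-s-1}$ in modulus. The second is at most $C\ell^{-s}$, and $(\ell')^{-s-3}\ell^{-s}\le\ell^{-s-2}(\ell')^{-s-1}$.
\item Suppose that $\ell'<2\ell$ and $|z-z'|\ge\lambda\ell'$. Each of the four terms of $H$ is then at most $C\lambda^{-s}\ell^{-2s-3}$.
\item Suppose that $\ell'<2\ell$ and $|z-z'|<\lambda\ell'$. The two terms containing $\KK(X,\cdot)$ are at most $C\ell^{-2s-3}$. The other two add up to $K(z-z')[\varphi(z)-\varphi(z')]$, and $|\nabla\varphi|\le C(\ell')^{-s-4}$ on $B(z',\ell'/2)$.
\end{itemize}
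This proves \eqref{Hest}. The first term on its right side has integral at most $C\lambda^{-s}\theta\theta_2$.

For the second term, let $0<t\le\ell'$. By \eqref{cosh}, $e^{\rho(X,(z',t))}\le2(\ell')^2/t$. The hypothesis and \eqref{balls} therefore give $\mu(B(z',t))\le C\Lambda t^{s-\tau}(\ell')^{2\tau}$. Summing over dyadic annuli, we find that
$$\int_{B(z',\lambda\ell')}\frac{d\mu(z)}{|z-z'|^{s-1}}\le C\Lambda(\lambda\ell')^{1-\tau}(\ell')^{2\tau}\le C\Lambda\lambda^{1/2}(\ell')^{1+\tau}.$$
Altogether,
$$\theta_3|u-v|\le C\lambda^{-s}\theta\theta_2+C\Lambda\lambda^{1/2}\theta_{3-\tau}.$$
It remains to apply \eqref{holder} to $\theta_2$ and $\theta_{3-\tau}$.\qed

\section{An extremal point}

In this section we prove Proposition \ref{pointwise}. The number $\eps\in(0,1)$ will be chosen at the end, and the constants $C$ do not depend on it.

Fix $X_0\in\HH$ and put
$$\xi=v(X_0),\qquad h=\cosh\rho(\,\cdot\,,X_0),\qquad w=\theta^\eps h^{-\eps^2}.$$
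Formula \eqref{cosh} shows that $y|\nabla\log h|+|\PP\log h|\le C$. Combined with \eqref{lip}, this gives a constant $C_2$ such that
\begin{equation}\label{slow}
y|\nabla\log w|\le\tau,\quad\text{where }\tau=C_2\eps.
\end{equation}
We assume that $\eps$ is so small that $\tau\le b/2$. Since $\theta\le C$, we also have
\begin{equation}\label{decay}
w(X)\le Ce^{-\eps^2\rho(X_0,X)}.
\end{equation}

By \eqref{lip}, $|u(X)-\xi|$ grows at most linearly in $\rho(X_0,X)$, so $w|u-\xi|$ tends to zero as $\rho(X_0,X)\to\infty$. By \eqref{wiener}, $u$ is not constant. Consequently, \emph{the function $w|u-\xi|$ attains a positive maximum at some point $X_*\in\HH$.} Set
$$M=|u(X_*)-\xi|>0.$$
We shall establish three facts about this point.

\begin{cla}\label{upper} For every $X\in\HH$,
$$\theta(X)\le CM\,\frac{w(X_*)}{w(X)}\le CMe^{\tau\rho(X,X_*)}.$$
\end{cla}

\begin{proof} Maximality and \eqref{slow} give $|u(Y)-\xi|\le M\frac{w(X_*)}{w(X)}e^{\tau\rho(X,Y)}$ for all $Y\in\HH$. Applying \eqref{interior} to $u-\xi$ around the point $(x,t)$, we obtain
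\begin{equation}\label{ray}
t|\nabla u(x,t)|\le CM\,\frac{w(X_*)}{w(X)}\Bigl(\frac ty\Bigr)^{b/2}\quad\text{for }t\ge y.
\end{equation}
Substituting this in \eqref{wiener} proves the first inequality. The second follows from \eqref{slow}.
\end{proof}

At $X_*$ itself, the density is much smaller than $M$.

\begin{cla}\label{small} We have $\theta(X_*)\le\gamma(\eps)M$, where the function $\gamma$ depends only on $d$ and $s$, and $\gamma(\eps)\to0$ as $\eps\to0$.
\end{cla}

\begin{proof} Fix $N\ge1$, and let $\eps$ be so small that $\eta=e^{\tau(N+2)}-1\le1$. In $\BB(X_*,N+2)$ we have $|u-\xi|\le(1+\eta)M$. Thus, with $\omega=(u(X_*)-\xi)/M$, the function
$$f=(1+\eta)M-\omega\cdot(u-\xi)$$
is non-negative there. It satisfies $L_{-b}f=0$ and $f(X_*)=\eta M$. By \eqref{harnack}, in $\BB(X_*,N+1)$,
\begin{align*}
|u-u(X_*)|^2&=|u-\xi|^2-2M\omega\cdot(u-\xi)+M^2\\
&\le\eta^2M^2+2Mf\le C(N)\eta M^2.
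\end{align*}
Now \eqref{interior} gives $y|\nabla u|\le C(N)\sqrt\eta\,M$ in $\BB(X_*,N)$. In the formula \eqref{wiener} for $\theta(X_*)$, use this bound for $t<e^Ny_*$, and use \eqref{ray} with $X=X_*$ for the remaining $t$. The result is
$$\theta(X_*)\le\bigl(C(N)\sqrt\eta+Ce^{-bN/2}\bigr)M.$$
Since $N$ is arbitrary, and $\eta\to0$ as $\eps\to0$ for fixed $N$, the claim follows.
\end{proof}

The last claim says that there is enough mass near $X_*$. Its proof is where the assumption $s>d-1$, in the form $1-b>0$, is essential.

\begin{cla}\label{mass} If $\eps$ is small enough, then at the point $X_*$,
$$\theta^2\le CM\theta_3\quad\text{and}\quad\eps\,\theta\le C\theta_3.$$
\end{cla}

\begin{proof} All functions are evaluated at $X_*$. Since $\log|u-\xi|+\log w$ has a maximum there, its gradient vanishes and its Laplacian in $x$ is non-positive. Hence $y|\nabla\log|u-\xi||\le\tau$ and
$$\PP\log|u-\xi|+\eps\,\PP\log\theta-\eps^2\,\PP\log h\le0.$$
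By the chain rule,
$$\PP\log|u-\xi|=\frac{y^2|\nabla_xu|^2+(u-\xi)\cdot\PP u}{M^2}-2y^2\bigl|\nabla_x\log|u-\xi|\bigr|^2.$$
Using \eqref{Pest} and $(\dv_xu)^2\le d\,|\nabla_xu|^2$, we arrive at
\begin{equation}\label{key}
\frac{(y\dv_xu)^2}{dM^2}+(1-b)\eps\le C_3\Bigl(\frac{\theta_3}M+\eps\,\frac{\theta_3}\theta+\eps^2\Bigr).
\end{equation}
Choose $c_0>0$ with $(s+1)c_0\le(1-b)/2$ and $C_3c_0\le(1-b)/4$, and let $\eps\le c_0$. Recall from Claim \ref{upper} that $\theta\le CM$.

If $\theta_3\ge c_0\theta$, both assertions are immediate. If $\theta_3<c_0\theta$, then \eqref{div} gives $|y\dv_xu|\ge(1-b)\theta/2$, while the last two terms in \eqref{key} contribute at most $(1-b)\eps/2$. Therefore
$$\frac{\theta^2}{M^2}+\eps\le C\,\frac{\theta_3}M\le C\,\frac{\theta_3}\theta,$$
and both assertions hold in this case too.
\end{proof}

\begin{proof}[The proof of Proposition \ref{pointwise}]
By Claim \ref{upper}, Proposition \ref{cotlar} applies at $X_*$ with $\Lambda=CM$. At that point, Claims \ref{small} and \ref{mass} give
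$$\frac{\theta^3}{\theta_3}\le CM\theta\le C\gamma(\eps)M^2,\qquad\Bigl(\frac\theta{\theta_3}\Bigr)^{\tau/2}\le\Bigl(\frac C\eps\Bigr)^{C_2\eps/2}\le C.$$
It follows that
$$|u(X_*)-v(X_*)|\le C\bigl(\lambda^{-s}\gamma(\eps)^{1/2}+\lambda^{1/2}\bigr)M.$$
Choose first $\lambda$ and then $\eps$, in terms of $d$ and $s$ only, so that the right side is at most $M/2$. Then $M\le2|v(X_*)-v(X_0)|$.

Finally, $w(X_0)=\theta(X_0)^\eps$. So \eqref{bounded}, Claim \ref{upper} at $X=X_0$, and \eqref{decay} yield
$$\theta(X_0)^2\le C\theta(X_0)^{1+\eps}\le CMw(X_*)\le Ce^{-\eps^2\rho(X_0,X_*)}|v(X_*)-v(X_0)|,$$
which is the desired inequality.
\end{proof}

\appendix

\section{The growth condition}\label{growthapp}

The growth estimate used in Section \ref{setup} is well known \cite{Dav}; for $d\ge2$ we follow \cite{JNRT}. Let $\mu$ be non-atomic and let $B=B(x,r)$. For a bounded vector field $G$ on $B$, antisymmetry and the Cauchy--Schwarz inequality give
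$$\iint_{B\times B}K_\delta(z-z')\cdot[G(z)-G(z')]\,d\mu(z)\,d\mu(z')\le2\|R\|_\mu\,\mu(B)\sup_B|G|.$$
If $d\ge2$, so that $s>1$, take $G(z)=(z-x)/r$. If $d=1$, take $G(z)=\operatorname{sign}(z-m)$, where $m$ divides $B$ into two parts of equal measure. In both cases $|G|\le1$ and the integrand is non-negative. Its limit as $\delta\to0$ is at least $2(2r)^{-s}$ on a set of $\mu\times\mu$ measure at least $\mu(B)^2/2$. Fatou's lemma now gives $\mu(B)\le2^{s+1}\|R\|_\mu r^s$.

\section{The Littlewood--Paley inequality: the proof of Proposition \ref{LP}}\label{LPapp}

This is the classical argument by Green's formula, applied to a quotient of two solutions. Let $a=4-b$ and
$$q(X)=y^{-3}\theta_3(X)=\int|X-z|^{-s-3}\,d\mu(z).$$
By \eqref{powers}, $L_aq=0$ and $L_a(qv)=0$. Hence $qL_av+2\nabla q\cdot\nabla v=0$, and so
\begin{equation}\label{green}
L_a(q|v|^2)=2q|\nabla v|^2.
\end{equation}
The Cauchy--Schwarz inequality gives
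$$I(y):=\int_{\R^d}q|v|^2\,dx\le\int_{\R^d}\int\frac{|g(z)|^2}{|X-z|^{s+3}}\,d\mu(z)\,dx=Cy^{1-a}\|g\|_{L^2(\mu)}^2.$$
For $n\ge2$, choose a smooth function $\psi(y)\ge0$ that equals $1$ on $[\frac1n,n]$, vanishes outside $[\frac1{2n},2n]$, and satisfies $y|\psi'|+y^2|\psi''|\le C$. Multiply \eqref{green} by $y^a\psi$ and integrate by parts. This is legitimate because $\mu$ has compact support: on the strip $\frac1{2n}\le y\le2n$, the function $q|v|^2$ and its derivatives are $O((1+|x|)^{-s-3})$. We obtain
$$2\int_\HH\psi\,y^aq|\nabla v|^2\,dx\,dy=\int_0^\infty(y^a\psi')'\,I(y)\,dy\le C\|g\|^2_{L^2(\mu)}\int_{\operatorname{supp}\psi'}\frac{dy}y.$$
The last integral is at most $2\log2$, and $y^aq\,dx\,dy=y^2\,d\sigma$. Letting $n\to\infty$ proves \eqref{square}.

For \eqref{osc}, let $\bar v$ be the mean of $v$ over $\BB(X,1)$. By \eqref{lip}, $q$ is comparable to $q(X)$ on this ball. Applying \eqref{interior} to the solution $q(v-\bar v)$, and then Poincar\'e's inequality, we get
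$$\sup_{\BB(X,1/2)}|v-\bar v|^2\le C\int_{\BB(X,1)}|v-\bar v|^2\,dV\le C\int_{\BB(X,1)}|y\nabla v|^2\,dV.$$
This implies \eqref{osc}.\qed

\end{document}
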